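\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{construction}{Construction}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\exlin}{ex_{lin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}

\title{The linear Tur\'an number of the fan in every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $r$-fan $F^r$ is the linear $r$-uniform hypergraph formed by $r$ edges through one vertex and a further edge that meets all of them and avoids that vertex. Let $\exlin(n,F^r)$ be the largest size of an $F^r$-free linear $r$-uniform hypergraph on $n=rk+s$ vertices, where $0\le s<r$ and $k$ is large.

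F\"uredi and Gy\'arf\'as determined this number for $s=0$ and $s=r-1$, and Ergemlidze, Gy\H{o}ri and Methuku did so for $r=3$, $s=1$. In the other cases the known bounds differed by a term linear in $k$.

We prove that $k^2+(s-1)^2\le \exlin(n,F^r)<k^2+2s^2$ whenever $1\le s\le r-2$, and that neither leading constant can be improved. We find the exact value for $s=1$ and $s=2$ in every uniformity, which settles the case $r=4$. We also find it for all $s\le r/C$, where $C$ is an absolute constant: it is $k^2+(s-1)^2+1$ for $1\le s\le3$ and $k^2+(s-1)^2$ for $s\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-graph} is a family of $r$-element subsets, called edges, of a vertex set. It is \emph{linear} if no pair of vertices lies in two edges. For an $r$-graph $F$, the \emph{linear Tur\'an number} $\exlin(n,F)$ is the largest number of edges that a linear $r$-graph on $n$ vertices can have without containing $F$. The best known instance is the $(6,3)$-problem, studied by Ruzsa and Szemer\'edi \cite{RSz}.

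The \emph{$r$-fan} $F^r$ is the linear $r$-graph with $r$ edges through a vertex $v$ and one more edge, which avoids $v$ and meets each of them. Thus $F^2$ is the triangle, and $F^3$ is known as the \emph{sail}. Mubayi and Pikhurko \cite{MP} found the ordinary Tur\'an number of $F^r$ for large $n$.

The linear problem was raised by F\"uredi and Gy\'arf\'as \cite{FG}, who proved that $\exlin(n,F^r)\le n^2/r^2$; see \cite{HCC} for a spectral version. Equality holds exactly for \emph{transversal designs}. These have $r$ groups of equal size, and their edges cover every pair from different groups once and no other pair. Write $n=rk+s$ with $0\le s<r$ and $k$ large. F\"uredi and Gy\'arf\'as obtained the value $k^2$ for $s=0$ and $k^2+k$ for $s=r-1$, and left the other residues open. Ergemlidze, Gy\H{o}ri and Methuku \cite{EGM} completed the case $r=3$. They showed that $\exlin(3k+1,F^3)=k^2+1$ for $k\ge3$ and described the extremal hypergraphs. For $r\ge4$ and $1\le s\le r-2$, the best bounds we are aware of are $k^2\le\exlin(n,F^r)\le k^2+sk/r$, which follow from the argument of \cite{FG}.

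We determine $\exlin(n,F^r)$ up to an additive constant for every residue, and exactly for a positive proportion of the residues. Put
\[
f(1)=1,\qquad f(2)=2,\qquad f(3)=5,\qquad f(s)=(s-1)^2\quad\text{for } s\ge4 .
\]

\begin{thm}\label{main}
There is an absolute constant $C$ such that the following holds for $r\ge3$, $1\le s\le r-2$, $k\ge k_0(r)$ and $n=rk+s$.
\begin{enumerate}
\item[(i)] $k^2+f(s)\le\exlin(n,F^r)<k^2+2s^2$.
\item[(ii)] If $s=1$, or $s=2$ and $r\ge5$, or $r\ge Cs$, then $\exlin(n,F^r)=k^2+f(s)$.
\item[(iii)] If $r=4$ and $s=2$, then $\exlin(n,F^r)=k^2+3$.
\end{enumerate}
\end{thm}

So the value $k^2+1$ found in \cite{EGM} is correct for $s=1$ in every uniformity. For $r=4$ and $s=0,1,2,3$ the values are $k^2$, $k^2+1$, $k^2+3$ and $k^2+k$. One might hope that (iii) is an isolated exception to the formula in (ii). The next theorem shows that it is not, and that the constant $2$ in (i) is best possible.

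\begin{thm}\label{sharp}
If $\eta>0$, $r\ge r_0(\eta)$, $s=r-2$ and $k$ is large enough, then $\exlin(rk+s,F^r)\ge k^2+(2-\eta)s^2$.
\end{thm}

The lower bounds come from the five constructions below. Each has vertex set $V_1\cup\dots\cup V_r\cup W$, with $|V_i|=k$ unless stated otherwise. We specify a bounded number of \emph{special} edges, whose vertices are also called special. A \emph{new} vertex is one that lies in a single special edge and has not been named before. We form a graph $G$ from the complete $r$-partite graph on $V_1,\dots,V_r$ by deleting the pairs covered by special edges and certain further pairs. The other, \emph{ordinary}, edges of the hypergraph are the cliques of a suitable $K_r$-decomposition of $G$.

\begin{construction}[$k^2+s$ edges]\label{c1}
Let $|W|=s$. For $x\in W$ and $j\in[r]$, take a special edge consisting of $x$ and new vertices $u^x_{ij}\in V_i$, $i\ne j$. Delete all pairs $u^x_{ij}u^x_{ji}$.
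\end{construction}

\begin{construction}[$s\ge2$; $k^2+(s-1)^2$ edges]\label{c2}
Let $W=\emptyset$, $|V_r|=k+s$, $q=s-1$ and $N=\lceil\sqrt k\rceil$. Here $i,j$ denote distinct elements of $[r-1]$. In $V_r$ choose disjoint sets $\{x_0\},X,Z_1,\dots,Z_{r-1}$, with $X=\{x_1,\dots,x_q\}$ and $Z_i=\{z_{i1},\dots,z_{iq}\}$. For $a,b\in[q]$, the special edge $e_{iab}$ consists of $x_a$, $z_{ib}$ and a new vertex in each $V_j$.

Delete the pairs joining the $V_i$-vertex of $e_{jab}$ to the $V_j$-vertex of $e_{iab}$ and to all of $Z_i$. For each non-special vertex of $V_i$, delete its pairs with one $s$-subset of $V_r$, as follows. Use $Z_i\cup\{x_0\}$ for $N$ vertices. For each $z\in\bigcup_{j\ne i}Z_j$, use $X\cup\{z\}$ for $N+(r-2)q^2-q$ vertices. Use $X\cup\{x_0\}$ for the rest.
\end{construction}

\begin{construction}[$s=3$; $k^2+5$ edges]\label{c3}
Let $|W|=2$, $|V_r|=k+1$ and $y_0,\dots,y_{r-2}\in V_r$. Again $i,j$ are distinct elements of $[r-1]$. The special edges are $g_0=W\cup\{y_1,\dots,y_{r-2}\}$ and, for $x\in W$ and $b\in\{1,2\}$, an edge $e_{x,i,b}$ consisting of $x$ and a new vertex in each part other than $V_i$.

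Delete the pairs joining the $V_i$-vertex of $e_{x,j,b}$ to the $V_j$-vertex of $e_{x,i,b}$ and to the $V_r$-vertex of $e_{x,i,3-b}$. Delete the pairs joining the $V_r$-vertex of $e_{x,i,b}$ to $r-3$ non-special vertices of each $V_j$, using no non-special vertex twice. Label the vertices of each $V_i$ not yet used cyclically by $0,\dots,r-2$, and delete the pairs joining $y_c$ to the vertices with label $c$.
\end{construction}

\begin{construction}[$r=4$, $s=2$; $k^2+3$ edges]\label{c4}
Index the parts by $\mathbb Z_4$, and let $W=\{x_0,x_1\}$, with the subscript of $x$ read modulo $2$. Choose distinct $a_i^+,a_i^-,b_i^+,b_i^-,c_i\in V_i$. The twelve special edges are
\[
A_i^\pm=\{x_i,a_{i\pm1}^\pm,b_{i\mp1}^\pm,b_{i+2}^\pm\},\qquad
B_i=\{x_{i+1},a_{i+1}^+,a_{i-1}^-,c_{i+2}\}.
\]
Delete the pairs $a_i^-a_{i+1}^+$, $b_i^\pm a_{i\pm1}^\pm$, $b_i^+b_{i+2}^-$ and $c_ic_{i+2}$.
\end{construction}

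\begin{construction}[$s=r-2$; nearly $k^2+2s^2$ edges]\label{c5}
Fix $w\ge2$ and let $r$ be large. Let $W=\{x_1,\dots,x_w\}$ and $a=s-w$. The parts $V_1,\dots,V_a$ have size $k+1$ and are called \emph{large}; the other $w+2$ parts are \emph{small}. Let $q$ be the largest prime below $a$, and put $h=q+1$ and $m=\lfloor(1-1/w)q\rfloor$. Choose distinct vertices $y_{c,j}\in V_j$ for $c\in[h]$ and $j\in[a]$.

Take a transversal design with $h$ groups of size $q$, and let $B_1,\dots,B_q$ be its blocks through one point of the last group. Identify the $c$th group with $\{y_{c,j}:j\in[h]\setminus\{c\}\}$. For $c\le m$ do this so that $y_{c,j}\in B_j$ for all $j\in[q]\setminus\{c\}$. For $c>m$ do it independently and uniformly at random. A block is \emph{good} if it meets at most $h-w-2$ parts, and we fix an outcome with the most good blocks. There are two kinds of special edges.
\begin{itemize}
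\item Extend each good block other than $B_1,\dots,B_q$ by a new vertex in each of $r-h$ large parts that it misses.
\item Let $N=\lfloor(m-1)/(w+2)\rfloor$. For each $j\in[q]$, identify a subset of $B_j\cap V_j$ with $\mathbb Z_N\times\{0,\dots,w+1\}$. For $b\in[w]$ and $z\in\mathbb Z_N$, extend $\{x_b\}\cup\{(z+bi,i):0\le i\le w+1\}$ by a new vertex in each large part other than $V_j$.
\end{itemize}

Choose sets $Q_j\subseteq V_j$, $j\in[a]$, of a common size $K+1$ independent of $k$, containing all special vertices of $V_j$ and all $y_{c,j}$. Let $Q=\bigcup Q_j$. In every part, label the vertices outside $Q$ cyclically by $1,\dots,h$. Delete all pairs inside $Q$ and all pairs joining $y_{c,j}$ to a vertex with label $c$.

Finally we make two corrections, using each labelled vertex at most once. Put $c(j)=\min\{j,h\}$ and $z_j=y_{c(j),j}$; the vertex $z_j$ is not special. Each $y\in Q_j\setminus\{z_j\}$ has $e_y$ more neighbors in a small part than in another large part, where $0\le e_y\le K$. In each small part choose $e_y$ vertices $v$ with label $c(j)$, and replace $vy$ by $vz_j$. Then, for any two large parts $V_j,V_l$, choose $K^2$ pairs $uv$ such that $u\in V_j$ has label $c(l)$ and $v\in V_l$ has label $c(j)$. Replace each of them by $uz_l$ and $vz_j$.
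\end{construction}

\begin{remark}
The vertices of degree $r$ in Construction \ref{c1} are modelled on the first construction of \cite{EGM}. Placing several vertices of an edge in one part, as in Constructions \ref{c3} and \ref{c5}, extends their second construction.

The exact value remains open for $s\ge3$ with $r/C<s\le r-2$. Unlike \cite{EGM}, we assume that $k$ is large, and we do not classify the extremal hypergraphs.
\end{remark}

\noindent\textit{Notation.} Two distinct vertices are \emph{adjacent} if some edge contains both. A set is \emph{independent} if it contains no adjacent pair, and it \emph{covers} a family of edges if it meets each of them. As in \cite{EGM}, $d(v)$ is the degree of $v$, $N(v)$ is its set of neighbors, and $S(v)=V\setminus N(v)$, so that $v\in S(v)$. We write $x^+=\max\{x,0\}$. Functions on vertices are extended to sets by summation. Implied constants may depend on $r$, except in Section \ref{secexact}, and $k$ is always large in terms of $r$.

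The upper bounds are proved in Section \ref{secupper}, and the constructions are verified in Section \ref{secconstr}.

\section{Proof of the upper bounds in Theorem \ref{main}}\label{secupper}

Let $H$ be an $F^r$-free linear $r$-graph on a set $V$ of $n=rk+s$ vertices, where $1\le s\le r-2$. Suppose that $H$ has $k^2+t$ edges with $t\ge1$. A linear $r$-graph is $F^r$-free if and only if no edge lies inside a neighborhood, that is, every $S(v)$ covers all edges.

We begin with the degree argument of \cite{FG}. If $v$ has maximum degree $\Delta$, then $k^2+t\le\Delta|S(v)|=\Delta(n-(r-1)\Delta)$. For $\Delta\ge k+1$ the right side is decreasing in $\Delta$ and at most $(k+1)(k-1)$. Hence $\Delta\le k$. The following notion is taken from \cite{EGM}.

\begin{definition}
The \emph{deficiency} of $v$ is $\Def(v)=k-d(v)$. We call $v$ \emph{full} if $\Def(v)=0$ and \emph{deficient} otherwise.
\end{definition}

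We have
\begin{equation}\label{basic}
\Def(V)=sk-rt,\qquad |S(v)|=k+s+(r-1)\Def(v).
\end{equation}
Two consequences of linearity will be used throughout. A vertex outside a cover $M$ lies in at most $|M|$ of the covered edges. If $M$ and $M'$ are both covers, then at most $|M\setminus M'|\,|M'\setminus M|$ of the edges avoid $M\cap M'$.

\subsection{The structure of \texorpdfstring{$H$}{H}}

Let $\gamma=1/(20r^2)$, and call $v$ \emph{typical} if $\Def(v)\le\gamma k$. By \eqref{basic}, only $O(1)$ vertices are not typical. So there is $\Lambda\in[k^{1/2},k^{2/3}]$ such that no degree lies in $(\Lambda,\Lambda\log k]$. Put $W=\{x:d(x)\le\Lambda\}$ and $w=|W|$.

\begin{lemma}\label{structure}
There is a partition of $V\setminus W$ into parts $V_1,\dots,V_r$ of size at least $k$ with the following properties. A part of size $k$ is independent and has deficiency $O(\Lambda)$. If $y,y'$ are adjacent vertices of one part, then $(r-1)\Def(y)+\Def(y')\ge k-O(\sqrt k)$.
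\end{lemma}

\begin{proof}
Since $\sum_{g\in E(H)}\Def(g)\le k\Def(V)\le sk^2$, some edge $\{v_1,\dots,v_r\}$ has deficiency at most $s$. The sets $S(v_i)$ have size $k+O(1)$, and their union is $V$.

Let $u$ be typical, so $k\le|S(u)|\le(1+r\gamma)k$. Choose $i$ with $|S(u)\cap S(v_i)|=\alpha k\ge k/r$, and put $u$ in a class $T_i$. Let $\theta=1+r\gamma-\alpha\ge0$. Comparing the covers $S(u)$ and $S(v_i)$ gives $k^2\le\alpha k^2+\theta^2k^2$, so $\theta(1-\theta)\le r\gamma$. As $1-\theta\ge1/(2r)$, we get $\theta\le1/10$ and $|S(u)\triangle S(v_i)|\le k/5$.

If $u,u'$ are adjacent, then $S(u)$ contains a vertex other than $u'$ from every edge through $u'$, so $|S(u)\setminus S(u')|\ge d(u')$. Therefore $T_i\cup\{v_i\}$ is independent, and $T_i\subseteq S(v_i)$. The classes contain all but $O(1)$ vertices, so $|T_i|=k+O(1)$. By \eqref{basic},
\begin{equation}\label{missing}
\sum_{v\in T_i}|S(v)\setminus T_i|=O(k).
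\end{equation}

Let $x\notin W$ be a vertex that is not typical. Every edge through $x$ misses a class, so at least $\sqrt k/r$ of them miss the same class $T_i$. Each neighbor $v\in T_i$ of $x$ then has $|S(v)\setminus T_i|\ge\sqrt k/r$. By \eqref{missing}, there are $O(\sqrt k)$ such neighbors. Add each such $x$ to its class, and call the resulting sets $V_i$.

Only $O(\sqrt k)$ adjacent pairs lie inside parts. An edge missing a part contains such a pair or meets $W$, so there are $O(\Lambda)$ of these edges. Thus $k^2\le k|V_i|-\Def(V_i)+O(\Lambda)$, and $|V_i|\ge k$. If $|V_i|=k$, then $\Def(V_i)=O(\Lambda)$, so $V_i=T_i$ is independent.

Finally, let $y,y'\in V_i$ be adjacent. All but $O(\sqrt k)$ edges through $y'$ have no other vertex in $V_i$, and each of these contains a different vertex of $S(y)\setminus V_i$. By \eqref{basic}, this set has size $(r-1)\Def(y)+O(\sqrt k)$. The last assertion follows.
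\end{proof}

\begin{definition}
An index $i$ is \emph{tight} if $|V_i|=k$. For tight $i$, let $L_i$ be the family of edges missing $V_i$, and put $m_i=|L_i|$ and $D_i=\Def(V_i)$. Let $p_i(y)$ be the degree of $y$ in $L_i$, let $q_i(y)=d(y)-p_i(y)$, and let $h_i=\sum_y(p_i(y)-s)^+$. For $v\in V_i$, put $M(v)=S(v)\setminus V_i$.
\end{definition}

By Lemma \ref{structure}, $w\le s$ and at least $r-s+w$ indices are tight. For $v\in V_i$, the set $M(v)$ covers $L_i$ and has size $s+(r-1)\Def(v)$.

\begin{lemma}\label{tight}
Let $i$ be tight and $y\notin V_i$.
\begin{enumerate}
\item[(a)] $t+D_i=m_i\le s^2+h_i$.
\item[(b)] The vertex $y$ has exactly $\Def(y)+p_i(y)$ non-neighbors in $V_i$.
\item[(c)] If $g\in L_i$, then $\sum_{u\in g}p_i(u)\le r+m_i$ and $\Def(g)\ge k-r-m_i$.
\item[(d)] If $p_i(y)>s$, then $D_i\ge q_i(y)\lceil(p_i(y)-s)/(r-1)\rceil$.
\item[(e)] If $q_i(y)\le D_i$, then $y\in W$. In particular, this holds if $p_i(y)>s$.
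\end{enumerate}
\end{lemma}

\begin{proof}
Exactly $k^2-D_i$ edges meet $V_i$, and a full vertex of $V_i$ provides a cover of $L_i$ of size $s$. This gives (a). The vertex $y$ has $q_i(y)$ neighbors in $V_i$, which gives (b). The first part of (c) is linearity. The second follows from (b), as every vertex of $V_i$ has a non-neighbor in $g$. For (d), each neighbor $v\in V_i$ of $y$ satisfies $p_i(y)\le|M(v)|$. In (e) we have $d(y)\le m_i+D_i=O(\Lambda)$, so $y\in W$ by the choice of $\Lambda$.
\end{proof}

\begin{definition}
The \emph{weight} of $y$ is $\beta(y)=\Def(y)/(k-k^{3/4})$. Let $Y=\{y:\beta(y)\ge1/r\}$, and let $\mu(g)$ be the number of parts missed by an edge $g$.
\end{definition}

By \eqref{basic}, $\beta(V)<s+r^{-3}$, and so $|Y|\le rs$. Every vertex of $W$ has weight at least $1$. By Lemma \ref{tight}(c), so does every edge of every $L_i$. By Lemma \ref{structure},
\begin{equation}\label{pair}
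(r-1)\beta(y)+\beta(y')\ge1\quad\text{for adjacent $y,y'$ in the same part.}
\end{equation}
Adding the symmetric inequality gives $\beta(y)+\beta(y')\ge2/r$. Hence any $j\ge2$ vertices of an edge that lie in one part have total weight at least $j/r$.

\begin{lemma}\label{mu}
Every edge $g$ satisfies $\mu(g)\le|g\cap Y|$. For $x\in W$, the sum of $\mu(g)$ over the edges with $g\cap W=\{x\}$ and $\mu(g)\ge2$ is at most $r(s-w)$.
\end{lemma}

\begin{proof}
By \eqref{pair}, the vertices of $g\setminus Y$ lie in distinct parts, which proves the first statement. Now let $g\cap W=\{x\}$ and $\mu(g)\ge2$. The other $r-1$ vertices of $g$ lie in $r-\mu(g)$ parts, so at least $\mu(g)$ of them share a part with another one. Thus $\mu(g)\le r\beta(g\setminus\{x\})$. The sum in question is therefore an integer that is at most $r\beta(V\setminus W)<r(s-w)+1$.
\end{proof}

\subsection{The bound \texorpdfstring{$t<2s^2$}{for all residues}}

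If $w=0$, then $t\le s^2$ by Lemma \ref{tight}(a),(e). Let $w\ge1$ and $Q=w(r-1)$. For $x\in W$ and tight $i$, put
\[
\varphi_i(x)=(p_i(x)-s)^+\,\bigl(1-q_i(x)/Q\bigr)^+ .
\]
Averaging Lemma \ref{tight}(d) over $W$ gives $D_i\ge\sum_{x\in W}q_i(x)(p_i(x)-s)^+/Q$. So by Lemma \ref{tight}(a),(e),
\begin{equation}\label{phi}
t\le s^2+\sum_{x\in W}\varphi_i(x).
\end{equation}
Let $I_x$ be the set of tight $i$ with $\varphi_i(x)>0$.

\begin{claim}
If $|I_x|\ge2$, then $\sum_i\varphi_i(x)\le rs-w$.
\end{claim}

\begin{proof}
Among the edges $g\in L_i$ with $g\cap W=\{x\}$, let $n_i$ have $\mu(g)=1$ and let $n_i'$ have $\mu(g)\ge2$. Fewer than $s$ edges through $x$ contain another vertex of $W$, so $(p_i(x)-s)^+\le n_i+n_i'$.

Put $N=\sum_{i\in I_x}n_i$. For $i\in I_x$ we have $q_i(x)\ge N-n_i$. Taking another $j\in I_x$ shows that $n_i\le q_j(x)<Q$. Therefore
\[
\sum_{i\in I_x}n_i\Bigl(1-\frac{q_i(x)}Q\Bigr)\le N\Bigl(2-\frac NQ\Bigr)\le Q.
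\]
By Lemma \ref{mu}, $\sum n_i'\le r(s-w)$, and $Q+r(s-w)=rs-w$.
\end{proof}

Suppose that $w'$ vertices $x\in W$ have $|I_x|\ge2$. At least $r-s+w'$ tight indices lie in none of the sets $I_x$ of size one. Averaging \eqref{phi} over these indices, we obtain
\[
t\le s^2+\frac{w'}{r-s+w'}(rs-w)\le s^2+\frac sr(rs-w)<2s^2 .
\]
This is the upper bound in (i). For $s=1$ it gives $t\le1$, as required in (ii).

\subsection{The case \texorpdfstring{$s=2$}{s=2}}

Suppose that $s=2$ and $t\ge3$. We show that $t=3$ and $r=4$.

For tight $i$, let $A_i$ be the intersection of the two-element sets $M(v)$ over all full $v\in V_i$. Call $i$ \emph{free} if $A_i=\emptyset$. If $x\in A_i$, then $q_i(x)\le D_i$, so $x\in W$. The sets $M(v)\setminus A_i$ cover the edges of $L_i$ that avoid $A_i$, and no vertex belongs to all these sets. Hence these edges have maximum degree at most $2-|A_i|$, and there are at most $(2-|A_i|)^2$ of them. Since $m_i-D_i\ge3$,
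\begin{align}
2p_i(x)&\ge d(x)+2 &&\text{if }A_i=\{x\},\label{solo}\\
2p_i(x)+p_i(x')&\ge d(x)+3&&\text{if }A_i=\{x,x'\}.\label{double}
\end{align}

\begin{claim}
At least $r-3$ indices are free.
\end{claim}

\begin{proof}
This is clear if $w=0$. Suppose $W=\{x\}$ and put $d=d(x)$. There are $r-1$ tight indices, and $\sum_ip_i(x)\le d+r-1$ by Lemma \ref{mu}. For free $i$ we have $p_i(x)\ge1$, since $x\in M(v)$ for some full $v\in V_i$ and the other vertex of $M(v)$ covers at most two edges. For the other tight $i$, \eqref{solo} gives $p_i(x)\ge1+d/2$, and in particular $d>0$. So there are at most two of the latter.

Suppose $W=\{x,x'\}$ with $d=d(x)\ge d(x')$. All parts are independent, so $\sum_ip_i(y)\le d(y)+1$ for $y\in W$. By \eqref{solo}, each of $\{x\}$ and $\{x'\}$ occurs at most once as $A_i$. By \eqref{double}, $W$ occurs at most twice. If all four occurrences were present, then \eqref{solo} would leave at most $d/2$ of each sum for the two indices with $A_i=W$. Then \eqref{double} would give $2(d+3)\le3d/2$, which is false.
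\end{proof}

Let $i$ be free, so that $L_i$ has maximum degree at most $2$ and $m_i\le4$. By Lemma \ref{tight}(b), every vertex of $L_i$ lies in $M(v)$ for some $v\in V_i$. Suppose $m_i=4$. Then $L_i$ has at least $4(r-3)$ vertices of degree one, and none of them lies in a cover of size two. Hence $D_i=1$, and these vertices all lie in one set $M(v)$ of size $r+1$. This forces $r=4$. In every case $t=m_i-D_i=3$, which proves the upper bound in (iii).

Assume now that $r\ge5$. For free $i$ we have $m_i=3$ and $D_i=0$. Each edge of $L_i$ has a vertex of degree one, which lies in a cover of size two, so the other two edges meet. Thus $L_i$ is a \emph{triangle}: it has three \emph{corners} of degree two, and each edge $g$ has an \emph{interior} $g^\circ$ of $r-2$ further vertices. There are at least two free indices.

Each $M(v)$ with $v\in V_i$ consists of a corner and a vertex of the opposite edge. By Lemma \ref{tight}(b), every deficient vertex of $H$ lies in every triangle. If the corner $c$ is opposite $g$, the same lemma gives $\Def(c)+2\ge\Def(g^\circ)+r-2$, so
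\begin{equation}\label{corner}
\beta(c)>\beta(g^\circ).
\end{equation}
Thus all corners are deficient, and the three interiors of a triangle have total weight less than $\beta(V)/2<6/5$.

\begin{claim}\label{twoheavy}
No two vertices have total weight at least $2-r^{-2}$. Moreover, at least $r-2$ indices are free, and every edge meeting $W$ misses exactly one part.
\end{claim}

\begin{proof}
Suppose $x,x'$ have such weight. Then $\{x,x'\}$ covers every triangle and contains $Y$. Let $i\ne j$ be free, and let $b\notin\{x,x'\}$ be a corner of $L_i$. It is joined to $x$ and $x'$ by two different edges of $L_i$. It also lies in an edge of $L_j$, which contains $x$ or $x'$ and hence is one of these two. That edge has $\mu(g)\ge2$ and $|g\cap Y|\le1$, contrary to Lemma \ref{mu}.

In particular $w\le1$, and the other statements are clear if $w=0$. Let $W=\{x\}$, and let $g_0$ be an edge of a triangle that avoids $x$. The weight outside $g_0\cup\{x\}$ is less than $r^{-3}$. If an edge through $x$ had two vertices in one part, one of them would be outside $g_0$. By \eqref{pair} the other would have weight at least $1-r^{-2}$, which we have just excluded. So every edge through $x$ misses exactly one part. By \eqref{solo}, at most one of the $r-1$ tight indices is not free.
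\end{proof}

\begin{claim}\label{triangles}
Any two triangles share an edge, and an edge shared by $L_i$ and $L_j$, for distinct free $i,j$, belongs to all triangles.
\end{claim}

\begin{proof}
We first observe that if two triangles share exactly two edges, then their third edges share a corner. Otherwise let these third edges have corners $b,c$ and $b',c'$, with $b,b'$ on the same shared edge. Then \eqref{corner} gives $\beta(b)>\beta(c')>\beta(b)$.

By \eqref{corner}, a vertex $a$ of maximum weight is a corner of every triangle. Take two triangles with corners $a,b,c$ and $a,b',c'$, and name their edges by their corners. Recall that each triangle contains the corners of the other. If they share no edge through $a$, then $b,c$ lie on $b'c'$, so $bc=b'c'$. If they share just one, say $ab=ab'$, then the distinct vertices $c,c'$ lie on both $bc$ and $b'c'$, so again $bc=b'c'$. If they share both, the observation applies.

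In each case an edge is shared, and an unshared edge $g$ of one triangle meets the other triangle only in its own two corners. The remaining $r-2$ vertices of $g$ are then full, and lie in distinct parts by \eqref{pair}. If $\mu(g)\ge2$, each corner of $g$ is in $W$ or shares a part with one of these full vertices. Both corners then have weight at least $1$, contrary to Claim \ref{twoheavy}. So an edge missing from some triangle belongs to at most one of the families $L_i$ with $i$ free.
\end{proof}

By Claim \ref{twoheavy}, an edge common to all triangles lies in the union of two parts. Its interior therefore has weight at least $(r-3)/r\ge2/5$. So there cannot be three common edges. If there is exactly one, the proof of Claim \ref{triangles} shows that it is opposite $a$. It then contains at least $2(r-2)>r$ distinct corners, which is impossible.

Hence there are exactly two common edges $e,e'$. Any two of the third edges share a corner, so all of them pass through one corner, say on $e'$. Their corners on $e$ are distinct, and each has weight more than $2/5$ by \eqref{corner}. In any one triangle at least two of these vertices are interior to $e$. The interiors of $e$ and $e'$ then have total weight more than $6/5$. This contradiction proves the upper bound in (ii) for $s=2$.

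\subsection{The case \texorpdfstring{$r\ge Cs$}{of large uniformity}}\label{secexact}

Let $s\ge3$, and suppose for a contradiction that $t>f(s)$. Then $t\ge(s-1)^2+1$ and $t/s\ge\max\{2,s/2\}$. Put $\eps=(s/r)^{1/4}$, which is as small as we please when $C$ is large. \emph{In this subsection all implied constants are absolute.}

By linearity, every family $\cG$ of edges through one vertex satisfies
\begin{equation}\label{star}
\sum_{g\in\cG}|g\cap Y|\le|\cG|+|Y|.
\end{equation}
Let $\lambda=\eps(|Y|+r)$, and let $I$ be the set of tight $i$ with $h_i\le\lambda$.

\begin{claim}\label{goodparts}
We have $|I|\ge(1-O(\eps))r$. If $i\in I$, then $m_i=O(\eps rs)$, and $p_i(x)\le s$ whenever $d(x)\ge3\lambda$.
\end{claim}

\begin{proof}
For every tight $i$, Lemma \ref{tight}(a) gives $m_i\le s^2+h_i$ and $D_i\le h_i+2s$. If $p_i(x)>s$, then Lemma \ref{tight}(d) gives $d(x)\le s+h_i+D_i\le2h_i+3s$. The statements about $i\in I$ follow.

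For the size of $I$ we use a double count familiar from proofs of the de Bruijn--Erd\H{o}s theorem. Let $J$ be the set of tight indices outside $I$, and suppose it is not empty. Put $\sigma(x)=\sum_{i\in J}(p_i(x)-s)^+$. Over the pairs $(x,i)$ with $i\in J$ and $p_i(x)>s$, the numbers $(p_i(x)-s)/h_i$ sum to $|J|$. The numbers $(p_i(x)-s)/\sigma(x)$ sum to at most $w\le s$. So some such pair has $\sigma(x)\ge|J|h_i/s$. By Lemma \ref{mu} and \eqref{star},
\[
\sigma(x)\le d(x)+|Y|\le2h_i+r+|Y|\le(2+1/\eps)h_i .
\]
Thus $|J|=O(s/\eps)$. At most $s$ indices are not tight, and the claim follows.
\end{proof}

Let $\cL=\bigcup_{i\in I}L_i$, and let $\ell(x)$ be the degree of $x$ in $\cL$. For a family $\cG$ of edges, put
\[
\av(\cG)=\frac1{|I|}\sum_{i\in I}|\cG\cap L_i|\le\frac1{|I|}\sum_{g\in\cG}|g\cap Y| .
\]
If $d_y$ denotes the degree of $y$ in $\cG$, then $\sum_yd_y(d_y-1)\le|\cG|^2$. By Cauchy--Schwarz, $\sum_{y\in Y}d_y\le|Y|+|\cG|\sqrt{|Y|}$. As $|Y|\le rs$, this gives
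\begin{equation}\label{incidence}
\av(\cG)\le|Y|/|I|+O(\eps^2|\cG|).
\end{equation}

Let $X=\{x:\ell(x)\ge3\lambda\}$, $a=s-|X|$ and $B=\beta(V\setminus X)$. Let $\cA$ be the family of edges of $\cL$ that avoid $X$. By Claim \ref{goodparts}, $p_i(x)\le s$ for all $x\in X$ and $i\in I$.

\begin{claim}\label{weightX}
The set $X$ avoids the tight parts, $a\ge0$, and $B\le a+\eps^2(a+1)$.
\end{claim}

\begin{proof}
Let $x\in X$. Each edge of $\cL$ through $x$ has weight at least $1-\beta(x)$ outside $x$. Hence $1-\beta(x)\le(s+1)/(3\lambda)\le1/2$. This proves the first statement, and shows that $|X|\le2s\le\lambda$. So at least $2\lambda$ of these edges contain no other vertex of $X$, and $1-\beta(x)\le B/(2\lambda)$. Summing over $X$ gives
\[
B\le a+r^{-3}+sB/\lambda\le a+\eps^4+\eps^3B .
\]
Since $a$ is an integer and $B\ge0$, the other statements follow.
\end{proof}

Let $Z=\{y\notin X:\beta(y)\ge1-\eps\}$ and $z=|Z|$.

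\begin{claim}\label{asmall}
We have $a\le2$, $|Y|\le(a+O(\eps))r$ and
\[
\av(\cA)\le(z+1)(a-z)+O(\eps)\le a+O(\eps).
\]
\end{claim}

\begin{proof}
Write $b=a+1$. By Claim \ref{weightX}, $z=O(b)$ and
\[
|Y|\le|X|+z+r\bigl(B-(1-\eps)z\bigr)\le(a-z+O(\eps b))r .
\]
In particular $\lambda=O(\eps br)$. A vertex of $Z$ lies in fewer than $3\lambda$ edges of $\cL$. By \eqref{star}, these contribute at most $a-z+O(\eps b)$ to $\av(\cA)$.

A vertex outside $X\cup Z$ lies in at most $B/\eps$ edges of $\cA$. Every edge of $\cA$ has weight at least $1$, so at most $B^2/\eps$ of them avoid $Z$. By \eqref{incidence}, they contribute at most $a-z+O(\eps b^2)$. Altogether,
\[
\av(\cA)\le(z+1)(a-z)+O(\eps b^2)\le(1/4+O(\eps))b^2 .
\]
On the other hand, $(s-1)^2+1\le\av(\cL)\le s(s-a)+\av(\cA)$. If $a\ge3$, then $s\ge a$ gives $\av(\cA)\ge(a-2)a+2\ge5b^2/16$, a contradiction. So $a\le2$, and the stated bounds follow.
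\end{proof}

\begin{claim}\label{maxdeg}
We have $a\ne0$. If $a=1$ and $\cA\ne\emptyset$, then some $x\in X$ has $\ell(x)\le r+5s$.
\end{claim}

\begin{proof}
If $a=0$, let $R=\emptyset$. If $a=1$, let $R$ be an edge of $\cA$. Let $x\in X$ have the largest degree $d=d(x)$ among the vertices of $X$. By \eqref{basic} and Lemma \ref{tight}(c),
\[
0\le\Def\bigl(V\setminus(X\cup R)\bigr)\le(s-a)d-r(t-a)+O(\eps rs)\le sd .
\]
Hence $d\ge rt/s-O(\eps r)\ge(1-O(\eps))\,r\max\{2,s/2\}$. It follows that $r+m_i\le3d/4$ for all $i\in I$.

By Lemma \ref{tight}(c), every $g\in\cL$ through $x$ now has $\Def(g\setminus\{x\})\ge d/4$. So at most $4s$ such edges meet $X\cup R$ only in $x$, and $\ell(x)\le|R|+5s$. For $a=0$ this contradicts $\ell(x)\ge3\lambda$.
\end{proof}

\begin{claim}\label{cases}
There are $i\in I$ and $X^*\subseteq X$ such that one of the following holds.
\begin{enumerate}
\item[(A)] $|X^*|=s-1$, and $X^*$ covers $L_i$.
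\item[(B)] $|X^*|=s-2$, $s\ge4$, $m_i=t=(s-1)^2+1$, and exactly $s(s-2)$ edges of $L_i$ meet $X^*$.
\end{enumerate}
In both cases the family $\cA^*$ of edges avoiding $X^*$ has $\av(\cA^*)\le s-|X^*|+O(\eps)$.
\end{claim}

\begin{proof}
If $a=1$ and $X$ covers $L_i$ for some $i\in I$, then (A) holds with $X^*=X$. Otherwise we first find $X^*\subseteq X$ of size $s-2$ with $\av(\cA^*)\le2+O(\eps)$. If $a=2$, take $X^*=X$.

If $a=1$, then $\av(\cA)\ge1$, so $z=0$ by Claim \ref{asmall}. Two distinct edges of $\cA$ would have a union of weight more than $1+\eps>B$. Thus $\cA=\{g_0\}$. Take $x$ from Claim \ref{maxdeg}, and put
\[
Y'=\{y\notin g_0:\beta(y)\ge1/(2r)\}\cup\{y\in g_0:\beta(y)>1/2\}.
\]
Then $|Y'|\le s+2r(B-1)+2=O(\eps r)$. An edge $g$ through $x$ meets $g_0$ at most once. By \eqref{pair}, the vertices of $g\setminus Y'$ lie in distinct parts, so $\mu(g)\le|g\cap Y'|$. Hence $\sum_{j\in I}p_j(x)\le\ell(x)+|Y'|\le(1+O(\eps))r$, and we may take $X^*=X\setminus\{x\}$.

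Let $n_i\le s(s-2)$ be the number of edges of $L_i$ that meet $X^*$. The average over $i\in I$ of
\[
\bigl(t-(s-1)^2-1\bigr)+D_i+\bigl(s(s-2)-n_i\bigr)=m_i-n_i-2
\]
is at most $O(\eps)$. The three terms on the left are nonnegative integers, so all of them vanish for some $i$. Since $t>f(s)$, we have $s\ge4$, and (B) holds.
\end{proof}

Fix $i$ and $X^*$ as in Claim \ref{cases}. Then $m_i\le s^2$ and $D_i\le s$. Let $U$ be the union of all $s$-element covers of $L_i$ that do not contain $X^*$. Put $\kappa=s+2$ if (A) holds and $s\ge4$, and $\kappa=s$ otherwise.

\begin{claim}\label{fewcovers}
$\sum_{u\in U}p_i(u)\le(\kappa+O(\eps s^2))r$.
\end{claim}

\begin{proof}
By Lemma \ref{tight}(c), the vertices of any $\kappa$ edges of $L_i$ contribute at most $\kappa r+O(s^3)$ to the sum, and $s^3\le\eps s^2r$. In both cases some $x\in X^*$ has $p_i(x)=s$. Fix such a vertex, and let $M$ be one of the covers defining $U$. If $x\notin M$, then $M$ lies in the union of the $s$ edges of $L_i$ through $x$.

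In case (B), every vertex of $X^*$ lies in $s$ edges of $L_i$, and no edge of $L_i$ contains two of them. Choose $x'\in X^*\setminus M$. Then $M$ lies in the union of the edges through $x'$, so $M$ avoids $X^*$. Thus $x\notin M$, and we are done.

In case (A), let $j=|X^*\setminus M|\ge1$. Comparing the two covers gives
\begin{equation}\label{compare}
m_i\le(s-1-j)s+j(j+1)=s(s-1)-j(s-1-j).
\end{equation}
If $j=s-1$, then $x\notin M$. For $s=3$ this is the only possibility, as $m_i\ge6$. Let $s\ge4$ and $j<s-1$. Since $m_i\ge s(s-1)-(s-2)$, we have $j\in\{1,s-2\}$, with equality in \eqref{compare}. So the vertices of $M\cap X^*$ have degree $s$ in $L_i$ and share no edge of $L_i$. The remaining edges correspond bijectively to the pairs in $(X^*\setminus M)\times(M\setminus X^*)$.

The vertices with $p_i(u)\ge s-2$ contribute $O(s^3)$ in total, because $\sum_up_i(u)(p_i(u)-1)\le s^4$. They include all of $M$ when $j=s-2$, and all of $M\cap X^*$ when $j=1$.

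Finally, let $X^*\setminus M=\{x'\}$. Exactly two edges of $L_i$ meet $X^*$ only in $x'$, and their union contains $M\setminus X^*$. Every other vertex of $X^*$ has at least $s-1\ge3$ edges of $L_i$ that meet $X^*$ only in that vertex. So $x'$ and these two edges do not depend on $M$. They account for the two extra edges in $\kappa$.
\end{proof}

We now finish the proof. Let $V^*$ be the set of full vertices of $V_i$ with a neighbor in $X^*$. Then $M(v)\subseteq U$ for all $v\in V^*$. Let $P$ be the number of non-adjacent pairs $(v,u)$ with $v\in V^*$ and $u\in V_j$ for some $j\in I\setminus\{i\}$. Counting from $u$, Lemma \ref{tight}(b) and Claim \ref{fewcovers} give
\[
P\le(\kappa+O(\eps s^2))r+\sum_{j\in I}D_j .
\]
Counting from $v$, the same lemma shows that $P$ is the sum over $j\in I$ of the number of edges of $L_j$ that meet $V^*$.

Let $\cG$ consist of $L_i$ and the edges that contain both a vertex of $X^*$ and a deficient vertex of $V_i$. Every edge missing $V^*$ is in $\cA^*\cup\cG$, and $|\cG|\le2s^2$. Put $c=s-|X^*|\ge a$. By \eqref{incidence} and Claim \ref{asmall}, $\av(\cG)\le c+O(\eps s^2)$. Since $m_j=t+D_j$,
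\[
P\ge(t-2c-O(\eps s^2))|I|+\sum_{j\in I}D_j .
\]
Comparing the two bounds gives $t\le\kappa+2c+O(\eps s^2)$. For $s=3$ this says $6\le5+O(\eps)$. For $s\ge4$ it says $(s-1)^2+1\le s+4+O(\eps s^2)$, whereas $s^2-3s-2\ge s^2/8$. Both are impossible for small $\eps$. This completes the proof of the upper bounds. \qed

\section{Proofs that the constructions exist and are fan-free}\label{secconstr}

An $r$-partite graph is \emph{divisible} if each vertex $v$ has the same number $n_v$ of neighbors in each part other than its own. We use the following theorem of Barber, K\"uhn, Lo, Osthus and Taylor \cite[Theorem 1.2]{BKLOT}. It rests on the fractional decomposition results of Bowditch and Dukes \cite{BD} and Montgomery \cite{Mont}.

\begin{thm}[\cite{BKLOT}]\label{decomp}
For every $r\ge3$ there is $\xi>0$ such that the following holds for all large $N$. A divisible $r$-partite graph with parts of size $N$, in which $n_v\ge(1-\xi)N$ for every $v$, has a $K_r$-decomposition.
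\end{thm}

\begin{lemma}\label{complete}
Let $G$ be a divisible $r$-partite graph with parts of size $k+O(1)$, and let $U,Y$ be sets of $O(1)$ vertices. Suppose that $Y$ is independent, that $n_y\ge\sqrt k$ for $y\in Y$, and that each vertex outside $Y$ has $O(1)$ non-neighbors in the other parts. For each $y\in Y$, prescribe at most $r-1$ disjoint sets of neighbors of $y$, each with at least $n_y/(r-1)$ vertices in every other part. Then $G$ has a $K_r$-decomposition in which no clique lies inside $U$, and every clique through $y\in Y$ meets all the sets prescribed for $y$.
\end{lemma}

\begin{proof}
Take $r-1$ sets of the same large size in distinct parts, such that each of their vertices has $O(1)$ non-neighbors in the other sets. They can be partitioned into copies of $K_{r-1}$, by adding one set at a time and applying Hall's theorem. We use this fact repeatedly.

First extend each edge inside $U\setminus Y$ to a clique, using distinct vertices outside $U\cup Y$, and remove the edges of these cliques. No later clique can have three vertices in $U$.

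Next treat each $y\in Y$ in turn. Index the other parts by $\mathbb Z_{r-1}$, and give the prescribed sets distinct indices in $\mathbb Z_{r-1}$. Write $n_y=\sum_{c\in\mathbb Z_{r-1}}N_c$ with the $N_c$ as equal as possible. Split the neighbors of $y$ in the $j$th part into sets $P_{j,c}$ of size $N_c$, so that $P_{j,c}$ lies in the prescribed set with index $j+c$ whenever there is one. For each $c$, partition $\bigcup_jP_{j,c}$ into copies of $K_{r-1}$ and add $y$ to them. Each resulting clique meets every prescribed set. Remove the edges of these cliques and the vertex $y$.

Remove $O(1)$ further vertices in the same way, with no prescribed sets, until the parts have equal size. Divisibility is preserved, and each remaining vertex has lost $O(1)$ neighbors. Theorem \ref{decomp} decomposes the rest.
\end{proof}

We always apply Lemma \ref{complete} with $U$ the set of special vertices outside $W$. Unless stated otherwise, $Y$ is empty and no sets are prescribed. We must check that each vertex $v$ has a non-neighbor in each edge $g$ not containing it. This is automatic if $v\in W$ and $g$ is ordinary, and also if $v$ lies in an independent part that $g$ meets.

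In each construction, the counts below show that the parts of size $k$ are independent and consist of vertices of degree $k$. So the number of edges is $k^2$ plus the number of special edges missing one such part.

\subsection{Construction \ref{c1}}
Each $u^x_{ij}$ loses one neighbor in every other part, so $G$ is divisible. An edge missing $V_i$ passes through some $x\in W$. The only neighbors of $x$ in $V_i$ are the vertices $u^x_{ij}$, and $u^x_{ij}$ is not adjacent to the vertex $u^x_{ji}$ of that edge. Since $W$ is independent, there is no fan.

\subsection{Construction \ref{c2}}
A vertex $v\in V_i$, $i<r$, has $n_v=k-1$ if it is special and $n_v=k$ otherwise. A vertex of $Z_i$ loses $N+(r-2)q^2$ neighbors in $V_i$, and the same number in each $V_j$. The vertices $x_0,\dots,x_q$ are treated alike by all the other parts. So $G$ is divisible, and we apply Lemma \ref{complete} with $Y=\{x_0\}\cup X\cup\bigcup Z_i$.

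Every $v\in V_i$ has no neighbor in $X$ or no neighbor in $Z_i$, and each of these sets covers the edges missing $V_i$. Now let $v\in V_r$. The adjacent pairs inside $V_r$ form a bipartite graph, so $v$ is not adjacent to both $V_r$-vertices of a special edge. Suppose $v$ is adjacent to the $V_r$-vertex $y$ of an ordinary edge $g$. Then one of $v,y$ is in $X$ and the other is in some $Z_i$. The $V_i$-vertex of $g$ is adjacent to $y$, and hence not to $v$.

\subsection{Construction \ref{c3}}
Again $n_v=k-1$ for special $v\in V_i$, $i<r$, and $n_v=k$ for the other vertices of $V_i$. The $V_r$-vertex of $e_{x,i,b}$ loses $r-2$ neighbors in every other part. The numbers of vertices with a given label agree in $V_1,\dots,V_{r-1}$. So $G$ is divisible. Take $Y=\{y_0,\dots,y_{r-2}\}$, and prescribe for $y_c$ the classes of the other labels. Each has $k/(r-1)-O(1)>n_{y_c}/(r-1)$ vertices in each of these parts.

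A vertex of $V_i$ has at most one neighbor in $W$, so it has a non-neighbor in $g_0$. If it is adjacent to $x$, its two deleted pairs give it non-neighbors in $e_{x,i,1}$ and $e_{x,i,2}$. A vertex of $W\cup V_r$ outside $e_{x,i,b}$ is not adjacent to the $V_r$-vertex of that edge. A vertex of $V_r\setminus g_0$ is not adjacent to $y_1$. Finally, the only adjacent pairs in $V_r$ have the form $y_cy_{c'}$. An ordinary edge through $y_{c'}$ contains a vertex with label $c$, which is not adjacent to $y_c$.

\subsection{Construction \ref{c4}}
The table lists the special edges through each special vertex of $V_i$, and its non-neighbors outside $V_i$ in the hypergraph.
\[
\begin{array}{c|c|c}
\text{vertex}&\text{special edges}&\text{non-neighbors}\\ \hline
a_i^\pm&A_{i\mp1}^\pm,\ B_{i\mp1}&a_{i\mp1}^\mp,\ b_{i\mp1}^\pm\\[2pt]
b_i^\pm&A_{i\pm1}^\pm,\ A_{i+2}^\pm&a_{i\pm1}^\pm,\ b_{i+2}^\mp\\[2pt]
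c_i&B_{i+2}&c_{i+2},\ x_i
\end{array}
\]
The pairs of edges in the middle column are distinct, and the two edges of a pair use different vertices of $W$. So the special edges form a linear hypergraph. The vertices $a_i^\pm,b_i^\pm$ lose two neighbors in each other part and $c_i$ loses one, so $G$ is divisible.

Each pair in the last column covers the three edges $A_i^+,A_i^-,B_i$ that miss $V_i$. The other vertices of $V_i$ have no neighbor in $W$, and $x_0,x_1$ are not adjacent. Hence there is no fan. This completes the proof of Theorem \ref{main}. \qed

\subsection{Construction \ref{c5} and the proof of Theorem \ref{sharp}}
Here $o(1)$ refers to $r\to\infty$ with $w$ fixed. By the prime number theorem, $q=(1-o(1))s$.

A good block misses at least $a-h+w+2=r-h$ large parts, so it can be extended as described. Edges of the second kind have $1+(w+2)+(a-1)=r$ vertices. Two of them share at most one vertex because $N>w(w+1)$. Such an edge shares at most one vertex with an edge of the first kind, because $B_1,\dots,B_q$ were discarded.

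Each block has at least $q/w$ vertices in the random groups. Their parts are independent random variables, each uniform on $q$ values. Expose half of them. Either $w+2$ of these repeat an earlier part, or they occupy at least $q/(3w)$ parts. In the latter case each remaining vertex independently falls in one of these parts with probability at least $1/(4w)$. So each block is good with probability $1-o(1)$. The number of special edges is therefore at least
\[
(1-o(1))q^2+qwN\ge(2-3/w-o(1))s^2,
\]
and all of them miss every small part.

Each labelled vertex has $k$ neighbors in every other part, both before and after the corrections. Before them, a vertex of $Q_j$ other than the $y_{c,j}$ has $k$ neighbors in each small part and $k-K$ in each other large part. For $y_{c,j}$ we subtract the number of vertices with label $c$, which is between $0$ and $K$ greater in a small part than in a large one. So indeed $0\le e_y\le K$, and the first correction balances every vertex of $Q_j\setminus\{z_j\}$. The second raises the number of edges between two large parts from $k^2-K^2$ to $k^2$. Now any two parts span $k^2$ edges, so the one remaining vertex $z_j$ of $V_j$ is balanced as well. Thus $G$ is divisible.

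Apply Lemma \ref{complete} with $Y$ the set of all $y_{c,j}$. For each $c'\ne c$, prescribe for $y_{c,j}$ its neighbors with label $c'$. Each such set has $k/h-O(1)$ vertices in every other part, while $n_{y_{c,j}}=(1-1/h)k+O(1)$. As $h<r$, the lemma applies.

It remains to exclude fans. A special vertex $y_{c,j}$ has no neighbor with label $c$. So a labelled vertex has a non-neighbor in each edge of the first kind. It has one in each edge of the second kind too, namely the vertex of $W$. A vertex of $Q\cup W$ outside a special edge is not adjacent to the new vertices of that edge. Finally, suppose $v\in V_j$ is adjacent to the $V_j$-vertex of an ordinary edge $g$. These two vertices lie in a special edge, so $v=y_{c,j}$ and $y_{c',j}\in g$ for some $c\ne c'$. Then $g$ contains a vertex with label $c$, which is not adjacent to $v$.

Taking $w>3/\eta$ and $r$ large proves Theorem \ref{sharp}. \qed

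\end{document}
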